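\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Blow-up of the critical norm for the focusing energy-supercritical Hartree equation without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing Hartree equation $i\partial_t u+\Delta u=-(|\cdot|^{-\gamma}*|u|^2)u$ on $\R^d$ in the energy-supercritical range $4<\gamma<d-2$. We prove that a solution with data in $H^s$, $s>\gamma/2$, which blows up in finite time is unbounded in the critical space $\dot H^{\gamma/2-1}$. No assumption is made on the symmetry, the decay or the size of the data. If the solution stays bounded in the larger space $\dot B^{\gamma/2-1}_{2,\infty}$, then it has an $L^2$ limit at the blow-up time, this limit does not belong to $\dot H^{\gamma/2-1}$, and the critical norm tends to infinity. The proof does not require a classification of soliton-like solutions.
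\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq}
i\partial_t u+\Delta u=-F(u),\qquad F(u)=(|\cdot|^{-\gamma}*|u|^2)u,\qquad u(0)=u_0,
\end{equation}
for a complex-valued function on $[0,T)\times\R^d$. The scaling $u\mapsto\lambda^{d/2-\sigma}u(\lambda^2t,\lambda x)$, where
\[
\sigma:=\frac\gamma2-1,
\]
preserves both the equation and the $\dot H^\sigma$ norm. We assume throughout that
\begin{equation}\label{range}
4<\gamma<d-2,\qquad\text{that is,}\qquad 1<\sigma<\frac d2-2 .
\end{equation}
In particular $d\ge7$. The conserved mass $\|u\|_2^2$ and energy
\[
E(u)=\frac12\|\nabla u\|_2^2-\frac14\PP(u),\qquad \PP(u)=\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^\gamma}\dd x\dd y,
\]
both lie below the critical regularity, so the equation is \emph{energy-supercritical}. We write
\[
r=\frac{2d}{d-2},\qquad X=\dot B^\sigma_{r,2}(\R^d),\qquad \B=\dot B^\sigma_{2,\infty}(\R^d)\supset\dot H^\sigma(\R^d).
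\]

\begin{definition}[Solution, blow-up]
A \emph{solution} on an interval $I$ is a function $u\in C(I;H^\sigma)\cap L^2_{\rm loc}(I;X)$ which satisfies the equation in Duhamel form. It \emph{blows up in finite time} if its maximal forward life-span $[0,T)$ is bounded.
\end{definition}

The local theory is of a standard type \cite{CW,GV,MXZ}. We give the short proof of the following version in Section 2.

\begin{theorem}[Local theory]\label{local}
For each $u_0\in H^\sigma$ there is a unique maximal solution $u$ of \eqref{eq}, defined on an interval $[0,T)$. It has the following properties.
\begin{itemize}
\item (Regularity) If $u_0\in H^s$ and $\sigma\le s<d/2$, then $u\in C([0,T);H^s)$.
\item (Conservation laws) The mass is conserved, and so is the energy if $u_0\in H^{\gamma/2}$.
\item (Blow-up criterion) If $T<\infty$, then $\|u\|_{L^2([0,T);X)}=\infty$.
\end{itemize}
\end{theorem}

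Blow-up does occur: by Glassey's virial argument \cite{G}, it happens for all Schwartz data of negative energy. Since $\dot H^{\sigma+1}\subset X$, the $\dot H^{\sigma+1}$ norm is then unbounded. The local theory does not decide whether the \emph{critical} norm must be unbounded too.

For the three-dimensional Navier--Stokes equations the analogous question was answered by Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. For the focusing nonlinear Schr\"odinger equation (NLS), Merle and Rapha\"el \cite{MR2} proved blow-up of the critical norm, with a logarithmic rate, for radial solutions in the mass-supercritical and energy-subcritical range. Wang \cite{W} obtained an analogue for a class of radial Hartree type equations. The argument of \cite{MR2} uses that the conserved energy tends to zero when one zooms in on the singularity. In the energy-supercritical range the rescaled energy diverges instead.

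For defocusing equations, Kenig and Merle \cite{KM} showed by concentration compactness that a bounded critical norm implies scattering for the cubic NLS in $\R^3$. Killip and Visan \cite{KV} proved such results for energy-supercritical NLS in dimensions $d\ge5$. This method requires one to show that there is no nonzero solution whose orbit is precompact modulo symmetries. For the focusing supercritical wave equation, Duyckaerts, Kenig and Merle \cite{DKM2} carried it out for radial data in $\R^3$. For the focusing supercritical NLS they proved that such compact solutions are global, and conjectured that they vanish \cite[Section 4]{DKM3}. The difficulty is that the virial identity has no sign on a solution of positive energy. We also recall that the type II solutions of Merle, Rapha\"el and Rodnianski \cite{MRR} are bounded in every Sobolev norm below the critical one, while their critical norm grows only like $|\log(T-t)|^{1/2}$.

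We are not aware of an earlier proof of critical norm blow-up for general nonradial solutions of a focusing energy-supercritical equation of Schr\"odinger type. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{range}. Let $u_0\in H^s(\R^d)$ with $s>\gamma/2$, and suppose that the solution $u$ of \eqref{eq} blows up at a finite time $T$. Then
\[
\limsup_{t\nearrow T}\|u(t)\|_{\dot H^\sigma}=\infty .
\]
More precisely, if $\sup_{0\le t<T}\|u(t)\|_{\B}<\infty$, then $u(t)$ converges in $L^2$ as $t\nearrow T$ to a function $u^*\notin\dot H^\sigma$, and consequently $\lim_{t\nearrow T}\|u(t)\|_{\dot H^\sigma}=\infty$.
\end{theorem}

\begin{remark}
The theorem says that a bound on the critical norm implies global existence. It makes no claim about scattering, and it gives no rate. It also leaves open the range $d-2\le\gamma<d$, which contains the Newtonian potential. The inequality $\gamma<d-2$ is needed in Lemma \ref{product}(iii) and in Section 5.
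\end{remark}

The first assertion of Theorem \ref{main} follows from the second, and the last limit follows from Fatou's lemma. Suppose that the second assertion fails. We shall see that $u^*$ exists, so that $u^*\in H^\sigma$. As in \cite{MR1,DKM1}, we split $u$ into a regular and a singular part.

\begin{definition}[Singular part]\label{sing}
The \emph{regular part} $v$ is the solution on a short interval $[t_1,T]$ with $v(T)=u^*$. The \emph{singular part} and its \emph{scale function} are
\[
w(t)=u(t)-v(t),\qquad \mu(t)=\|w(t)\|_2^{1/\sigma}.
\]
\end{definition}

\begin{theorem}\label{reduction}
Suppose that Theorem \ref{main} fails for $u$. Then $\mu(t)>0$ on $[t_1,T)$, and the following hold as $t\nearrow T$.

{\rm I.} (Slow variation) $\mu(t)\to0$ and $\frac{\mathrm d}{\mathrm dt}\mu(t)^2\to0$.

{\rm II.} (Concentration) $\liminf\mu(t)^{1-\sigma}\|\nabla w(t)\|_2>0$.

{\rm III.} (Vanishing energy) $\mu(t)^{2-2\sigma}E(w(t))\to0$.
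\end{theorem}

A localized virial argument will show that these three properties are incompatible. Thus we only have to exclude objects of zero energy, and the existence of compact solutions of positive energy is irrelevant. For the defocusing sign, II and III contradict each other at once. Sections 2--6 do not use the sign, so Theorem \ref{main} also holds in that case.

Let us describe informally why III is true. An object of scale $\mu$ has mass of order $\mu^{2\sigma}$ and energy of order $\mu^{2\sigma-2}$. Both tend to zero with $\mu$, so the object must shed them in order to collapse. By interpolation, radiation which carries this mass and this energy has critical norm of order one. There is no room for it in the tail of $u^*\in\dot H^\sigma$, so the energy must be negligible. The gap in this reasoning is that the low frequencies of $u$ contain far more mass than the object, and could exchange mass with it over a time much longer than $\mu^2$.

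Our main task is to exclude this exchange. We express the low frequencies by Duhamel's formula from the past, and show that their future evolution decays at an integrable rate. This is a relative of the double Duhamel argument of Tao \cite{T} and Killip--Visan \cite{KV}. The regular part has only critical regularity and no known localization, so we put its potential into the linear propagator. We then obtain the dispersive estimate by the method of Journ\'e, Soffer and Sogge \cite{JSS}.

Section 2 contains the nonlinear estimates and the local theory, and Section 3 the dispersive estimate. In Section 4 we construct the singular part and prove I. Section 5 establishes the decay of the low frequencies, from which we deduce II and III in Section 6. Section 7 completes the proof of Theorem \ref{main}.

\section{Preliminaries}

\subsection{Notation}

We write $a\lesssim b$ for $a\le Cb$. Fix a smooth radial function $0\le\varphi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $N>0$, let $P_{\le N}$ be the Fourier multiplier with symbol $\varphi(\xi/N)$, and put $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$. We abbreviate $f_N=P_Nf$, $f_{\le N}=P_{\le N}f$ and $f_{>N}=P_{>N}f$. The norm of $\dot B^a_{p,l}$ is the $\ell^l$ norm of $N^a\|f_N\|_p$ over dyadic $N$.

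It is convenient to index Lebesgue norms by their Sobolev scaling:
\[
\|f\|_{(\theta)}:=\|f\|_{L^{2d/(d-2\theta)}},\qquad 0\le\theta<d/2 .
\]
We also set
\begin{gather*}
Z=\dot B^{d/2}_{2,1},\qquad V[f,g]=|\cdot|^{-\gamma}*(f\bar g),\qquad V_f=V[f,f],\qquad [f]=\|V_f\|_\infty^{1/2},\\
\Lambda(f_1,f_2;f_3,f_4)=\iint\frac{|f_1f_2|(x)\,|f_3f_4|(y)}{|x-y|^\gamma}\dd x\dd y .
\end{gather*}
Note that $[\,\cdot\,]$ satisfies the triangle inequality, being a supremum of weighted $L^2$ norms.

\subsection{Basic harmonic analysis}

We use the following standard embeddings \cite{BCD}:
\begin{gather}
\|f\|_{(\theta)}\lesssim\|f\|_{\dot H^\theta}\quad(0\le\theta<\tfrac d2),\qquad \|V\|_\infty\lesssim\|\hat V\|_1\lesssim\|V\|_Z,\label{emb1}\\
\|f\|_{(a+1)}\lesssim\|f\|_{\dot B^a_{r,2}}\lesssim\|f\|_{\dot H^{a+1}}\quad(0<a<\tfrac d2-1).\label{emb2}
\end{gather}
Splitting at frequency $1/\lambda$ shows that
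\begin{equation}\label{interp}
\|f\|_2\lesssim\lambda^\sigma,\quad\|f\|_\B\lesssim1\quad\Longrightarrow\quad\|f\|_{\dot H^\theta}\lesssim_\theta\lambda^{\sigma-\theta}\quad(0\le\theta<\sigma).
\end{equation}

\begin{lemma}[Product estimates]\label{product}
{\rm(i)} If $2\le q<\infty$, $a,b<d/q$ and $a+b>0$, then
\[
\|fg\|_{\dot B^{a+b-d/q}_{q',\infty}}\lesssim\|f\|_{\dot B^a_{2,\infty}}\|g\|_{\dot B^b_{2,\infty}} .
\]
{\rm(ii)} If $|a|<d/2$, then $\|fg\|_{\dot H^a}\lesssim\|f\|_Z\|g\|_{\dot H^a}$.

\noindent{\rm(iii)} $\|V[f,g]\|_Z\lesssim\|f\|_X\|g\|_X$. In particular $[f]\lesssim\|f\|_X$.
\end{lemma}

\begin{proof}
The term $P_K(f_Mg_N)$ vanishes unless $M\ll N\sim K$, or $N\ll M\sim K$, or $M\sim N\gtrsim K$. By the H\"older and Bernstein inequalities,
\[
\|P_K(f_Mg_N)\|_{q'}\lesssim\min\{K,M,N\}^{d/q}\|f_M\|_2\|g_N\|_2 .
\]
Summing geometric series gives (i). Taking $q=2$, we see that $K^a\|P_K(f_Mg_N)\|_2$ is controlled by $M^{d/2}\|f_M\|_2\,N^a\|g_N\|_2$ times $1$, $(N/M)^{d/2-a}$ and $(K/N)^{d/2+a}$ in the three cases. This gives (ii).

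Convolution with $|\cdot|^{-\gamma}$ is a multiple of $|\nabla|^{\gamma-d}$. For (iii) we must therefore sum $K^{\gamma-d/2}\|P_K(f_M\bar g_N)\|_2$. Put $a_M=M^\sigma\|f_M\|_r$ and $b_N=N^\sigma\|g_N\|_r$. If $M\ll N\sim K$, the summand is
\[
\lesssim K^{\gamma-d/2}\|f_M\|_d\|g_N\|_r\lesssim(M/N)^{d/2-2-\sigma}a_Mb_N ,
\]
and the second case is symmetric. If $M\sim N\gtrsim K$, Bernstein's inequality from $L^{r/2}$ to $L^2$ gives the bound $(K/N)^{2\sigma}a_Mb_N$. Both exponents are positive by \eqref{range}, so Schur's test applies.
\end{proof}

\begin{lemma}\label{quad}
If $0<\theta_j<d/2$ and $\theta_1+\dots+\theta_4=\gamma=2\sigma+2$, then
\begin{equation}\label{hls}
\Lambda(f_1,f_2;f_3,f_4)\lesssim\prod_{j=1}^4\|f_j\|_{(\theta_j)} .
\end{equation}
Moreover,
\begin{equation}\label{cs}
\Lambda(f,g;z,z)+\Lambda(f,z;g,z)\le2[f][g]\|z\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from the Hardy--Littlewood--Sobolev and H\"older inequalities. The second is the Cauchy--Schwarz inequality for the measure $|x-y|^{-\gamma}\dd x\dd y$. In $\Lambda(f,z;g,z)$ one pairs $f(x)z(y)$ with $z(x)g(y)$.
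\end{proof}

By \eqref{hls}, $\|F(f)\|_{H^{-1}}\lesssim\|f\|^3_{((2\sigma+1)/3)}$, and $(2\sigma+1)/3<\sigma$. Hence solutions belong to $C_tH^1\cap C^1_tH^{-1}$. If $f,g$ are solutions and $z=f-g$, then
\[
i\partial_tz+\Delta z+V_fz=-(V_z+2\re V[g,z])g .
\]
Since $V_f$ is real, it follows that
\begin{equation}\label{massdiff}
\Big|\frac{\mathrm d}{\mathrm dt}\|z\|_2^2\Big|\le2\Lambda(z,z;g,z)+4\Lambda(g,z;g,z).
\end{equation}

\subsection{Strichartz estimates and perturbation theory}

The endpoint Strichartz estimate of Keel and Tao \cite{KT}, applied to each dyadic piece, gives for $t_0\in I$ and $|a|<d/2$
\begin{equation}\label{str}
\|\phi\|_{L^\infty(I;\dot H^a)}+\|\phi\|_{L^2(I;\dot B^a_{r,2})}\lesssim\|\phi(t_0)\|_{\dot H^a}+\|(i\partial_t+\Delta)\phi\|_{L^1(I;\dot H^a)} .
\end{equation}
By Lemma \ref{product},
\begin{equation}\label{tri}
\|V[f_1,f_2]f_3\|_{L^1_t\dot H^a}\lesssim\|f_1\|_{L^2_tX}\|f_2\|_{L^2_tX}\|f_3\|_{L^\infty_t\dot H^a},\qquad|a|<d/2 .
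\end{equation}

\begin{proposition}\label{pert}
For every $A\ge1$ there is $\eta_0>0$ with the following properties. Let $I$ be a compact interval and $t_0\in I$. Implicit constants may depend on $A$, but not on $I$.

{\rm(i)} If $\phi\in H^\sigma$, $\|\phi\|_{\dot H^\sigma}\le A$ and $\|e^{i(t-t_0)\Delta}\phi\|_{L^2(I;X)}\le\eta_0$, then there is a solution $h$ on $I$ with $h(t_0)=\phi$ and
\begin{equation}\label{small}
\|h\|_{L^\infty(I;\dot H^\sigma)}\le2A,\qquad\|h\|_{L^2(I;X)}\le2\eta_0 .
\end{equation}

{\rm(ii)} If $h,\tilde h$ are solutions satisfying \eqref{small}, then for all $t,t'\in I$
\[
\|(h-\tilde h)(t)\|_{\dot H^a}\lesssim\|(h-\tilde h)(t')\|_{\dot H^a},\qquad a=0,\ \sigma .
\]

{\rm(iii)} If in {\rm(i)} $\hat\phi$ is supported in $\{|\xi|\le2\kappa\}$, then for every integer $k\ge0$
\[
\|\nabla^kh\|_{L^\infty(I;\dot H^\sigma)}+\|\nabla^kh\|_{L^2(I;X)}\lesssim_k\kappa^k .
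\]
\end{proposition}

\begin{proof}
Consider the set of functions satisfying \eqref{small} and $\|h\|_{L^\infty_tL^2}\le2\|\phi\|_2$, with the metric of $L^\infty_t\dot H^\sigma\cap L^2_tX$. By \eqref{str} and \eqref{tri}, the Duhamel map preserves this set and has Lipschitz constant $O(\eta_0A)$, provided $\eta_0A$ is small. This proves (i). The same estimates give (ii) for $a=\sigma$. For $a=0$, \eqref{massdiff} and \eqref{cs} bound the derivative of $\|h-\tilde h\|_2^2$ by $C([h]+[\tilde h])^2\|h-\tilde h\|_2^2$, and Gronwall's inequality applies.

For (iii), differentiate the equation $k$ times and use \eqref{str} and \eqref{tri} with $a=\sigma$. The three terms in which all derivatives fall on one factor carry a coefficient $O(\eta_0A)$ independent of $k$, and can be absorbed. The other terms are $O(\kappa^k)$ by induction. These bounds hold uniformly for the Picard iterates, which justifies the computation.
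\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Existence follows from Proposition \ref{pert}(i) on short intervals. Uniqueness and conservation of mass follow from \eqref{massdiff} and \eqref{cs}. A solution satisfies the linear equation with potential $V_u\in L^1_{\rm loc}([0,T);Z)$. By Lemma \ref{product}(ii), the Dyson series of this equation converges on $H^s$ for $0\le s<d/2$, which gives persistence of regularity.

If $u_0\in H^{\gamma/2}$, then $u\in C_tH^{\gamma/2}\cap C^1_tL^2$ with $\gamma/2>2$, and differentiation shows that the energy is constant. Finally, if $T<\infty$ and $u\in L^2([0,T);X)$, then $V_u\in L^1([0,T);Z)$. Hence $u(t)$ converges in $H^\sigma$ as $t\nearrow T$, and $u$ extends past $T$.
\end{proof}

\section{A dispersive estimate with time-dependent potentials}

Let $t_1\le t_0<T$, and let $V_1\in L^1([t_1,t_0];Z)$ and $V_2\in L^1([t_0,T];Z)$ be real potentials. Denote by $U_j$ the propagator of $i\partial_t\phi+\Delta\phi+V_j\phi=0$. For $\kappa>0$ and $t_1\le\tau\le t_0<t\le T$, define
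\begin{equation}\label{S}
S(t,\tau)=U_2(t,t_0)\,P_{\le\kappa}\,U_1(t_0,\tau).
\end{equation}

\begin{proposition}\label{disp}
For $f\in L^2$ we have
\begin{gather}
\|S(\cdot,\tau)f\|_{L^\infty([t_0,T];\dot H^a)}+\|S(\cdot,\tau)f\|_{L^2([t_0,T];\dot B^a_{r,2})}\lesssim\|f\|_{\dot H^a},\qquad|a|<\tfrac d2,\label{S1}\\
\|S(t,\tau)f\|_{\dot B^a_{q,1}}\lesssim(t-\tau)^{-(\frac d2-\frac dq)}\|f\|_{\dot B^a_{q',1}},\qquad2\le q<\infty,\quad|a|<\tfrac dq .\label{S2}
\end{gather}
The constants depend only on $d$, $a$, $q$ and an upper bound for the norms $\|V_j\|_{L^1_tZ}$.
\end{proposition}

\begin{proof}
Each propagator is the sum of its Dyson series, whose $k$th term is
\[
i^k\int_{\tau<\tau_1<\dots<\tau_k<t}e^{i(t-\tau_k)\Delta}V_j(\tau_k)\cdots V_j(\tau_1)e^{i(\tau_1-\tau)\Delta}\dd\tau_1\cdots\mathrm d\tau_k .
\]
By Lemma \ref{product}(ii), this term has norm at most $(C\|V_j\|_{L^1_tZ})^k/k!$ on $\dot H^a$. Together with \eqref{str}, this proves \eqref{S1}.

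Next we follow \cite{JSS}. Let $\mathcal G$ be the group of operators $f\mapsto e^{i\alpha}e^{ix\cdot\xi}f(x-y)$. Its elements are isometries of $L^\infty$, and $e^{it\Delta}\mathcal Ge^{-it\Delta}=\mathcal G$ by Galilean invariance. Multiplication by $V_j(t)$ is an integral of elements of $\mathcal G$ against a measure of total mass $\lesssim\|\hat V_j(t)\|_1\lesssim\|V_j(t)\|_Z$. Similarly, $P_{\le\kappa}$ is an integral of translations against a measure whose total mass does not depend on $\kappa$.

Insert the two series in \eqref{S} and move all free propagators to the right. Each term becomes an integral of operators $g\,e^{i(t-\tau)\Delta}$ with $g\in\mathcal G$. The total masses add up to at most $C\exp(C\|V_1\|_{L^1_tZ}+C\|V_2\|_{L^1_tZ})$. The free dispersive estimate therefore yields
\[
\|S(t,\tau)f\|_\infty\lesssim(t-\tau)^{-d/2}\|f\|_1 .
\]

On the other hand, \eqref{S1} with $a=\pm b$ shows that
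\[
\|P_KS(t,\tau)P_N\|_{L^2\to L^2}\lesssim\min\{K/N,N/K\}^b\qquad\text{for every }0<b<d/2 .
\]
By the Riesz--Thorin theorem,
\[
\|P_KS(t,\tau)P_N\|_{L^{q'}\to L^q}\lesssim(t-\tau)^{-(\frac d2-\frac dq)}\min\{K/N,N/K\}^{2b/q}.
\]
Choosing $b$ with $2b/q>|a|$ and summing over $K$ and $N$, we obtain \eqref{S2}.
\end{proof}

\section{Reduction to the singular part}

In this section we justify Definition \ref{sing} and prove part I of Theorem \ref{reduction}. From now on $u_0\in H^s$ with $s>\gamma/2$, $T<\infty$, and $\sup_t\|u(t)\|_\B<\infty$. Implicit constants may depend on $u$.

\begin{lemma}
There is $u^*$ such that $u(t)\to u^*$ in $H^\theta$ as $t\nearrow T$, for every $\theta<\sigma$.
\end{lemma}

\begin{proof}
By conservation of mass and \eqref{interp}, $u$ is bounded in $H^\theta$ for every $\theta<\sigma$. Hence $\partial_tu$ is bounded in $H^{-1}$, and $u(t)$ converges in $H^{-1}$. The claim follows by interpolation.
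\end{proof}

Assume for the rest of the paper that Theorem \ref{main} fails, so that $u^*\in H^\sigma$. Put $A=2\|u^*\|_{\dot H^\sigma}+1$. By Proposition \ref{pert}(i), there are $t_1\in(0,T)$ with $T-t_1\le1$ and a solution $v$ on $[t_1,T]$ which satisfies \eqref{small} and $v(T)=u^*$.

Let $w$ and $\mu$ be as in Definition \ref{sing}. Then $w(t)\to0$ in $H^1$, so $\mu(t)\to0$. If $\mu$ vanished at some time, uniqueness would give $u=v$ from that time on, contrary to the blow-up criterion. Thus $\mu>0$. By \eqref{interp},
\begin{equation}\label{w}
\|w(t)\|_{\dot H^\theta}\lesssim_\theta\mu(t)^{\sigma-\theta},\qquad0\le\theta<\sigma .
\end{equation}
Since $v([t_1,T])$ is compact in $H^\sigma$,
\begin{equation}\label{tail}
\lim_{N\to\infty}\ \sup_{t_1\le t\le T}\|v_{>N}(t)\|_{\dot H^\sigma}=0 .
\end{equation}
Consequently $v$ is negligible at the scale $\mu$, in the following sense.

\begin{lemma}\label{negl}
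There is a bounded function $\delta$ on $[t_1,T)$, with $\delta(t)\to0$ as $t\nearrow T$, such that the following hold at each time $t$.

{\rm(i)} $v=v^\sharp+v^\flat$, where $\|v^\sharp\|_{\dot H^\sigma}+\mu\|v^\flat\|_{\dot H^{\sigma+1}}\lesssim\delta$.

{\rm(ii)} Suppose that $\|f_j\|_{(\theta)}\lesssim_\theta\mu^{\sigma-\theta}$ for $j=1,2$ and all $0<\theta<\sigma$. Suppose that $f_3$ either satisfies the same bounds or equals $v$. Then $\Lambda$, evaluated at $v,f_1,f_2,f_3$ in any order, is $O(\delta\mu^{2\sigma-2})$.
\end{lemma}

\begin{proof}
Let $N=\mu^{-1/2}$, $v^\sharp=v_{>N}$, $v^\flat=v_{\le N}$ and $\delta=\mu^{1/2}+\|v^\sharp\|_{\dot H^\sigma}$. Then (i) follows from \eqref{tail}. For (ii), split the first function $v$ and apply \eqref{hls}. If $f_3$ satisfies the bounds, use the exponents
\[
\big(\sigma,\tfrac{\sigma+2}3,\tfrac{\sigma+2}3,\tfrac{\sigma+2}3\big)\ \text{ for }v^\sharp,\qquad\big(\sigma+1,\tfrac{\sigma+1}3,\tfrac{\sigma+1}3,\tfrac{\sigma+1}3\big)\ \text{ for }v^\flat .
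\]
If $f_3=v$, use $(\sigma,1,1,\sigma)$ and $(\sigma+1,\frac12,\frac12,\sigma)$ instead. These choices are permitted because $\sigma>1$.
\end{proof}

By \eqref{massdiff}, \eqref{w} and Lemma \ref{negl}(ii), we have $|\frac{\mathrm d}{\mathrm dt}\mu^{2\sigma}|\lesssim\delta\mu^{2\sigma-2}$. Equivalently,
\begin{equation}\label{slow}
\Big|\frac{\mathrm d}{\mathrm dt}\mu(t)^2\Big|\lesssim\delta(t),\qquad t_1\le t<T .
\end{equation}
This proves part I of Theorem \ref{reduction}.

\section{Decay of the low frequencies}

In this section we show that the frequencies of $u(t_0)$ below $1/\mu(t_0)$ launch a solution which is integrable in time. Fix
\[
0<\beta<\min\Big\{\frac\sigma3,\ \frac12\Big(\frac d2-2-\sigma\Big),\ s-\frac\gamma2\Big\},
\]
and define $\nu$ and $q$ by
\[
\nu=\sigma+2+\beta,\qquad\frac d2-\frac dq=2+2\beta .
\]
Then $\nu<d/2$, $2<q<\infty$ and $\sigma<d/q$.

Let $0<\eps\le\eps_0$, where $\eps_0<1$ is a small constant depending on $u$. For $t_0\in[t_1,T)$ put
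\[
\mu_0=\mu(t_0),\qquad\kappa=\eps/\mu_0 .
\]
We take $t_0$ so close to $T$, depending on $\eps$, that $\kappa\ge1$ and $\|v_{>\kappa}(t_0)\|_{\dot H^\sigma}\le\eps^{\sigma+1}$. This is possible by \eqref{tail}, and it implies
\begin{equation}\label{vhi}
\|v_{>\kappa}(t_0)\|_2\le\eps\mu_0^\sigma .
\end{equation}
\emph{In Sections 5 and 6, implicit constants do not depend on $\eps$ or $t_0$.}

The function $u_{\le\kappa}(t_0)-v(t_0)=w_{\le\kappa}(t_0)-v_{>\kappa}(t_0)$ is $O(\eps^\sigma)$ in $\dot H^\sigma$ and $O(\mu_0^\sigma)$ in $L^2$. Moreover, as $t_0\nearrow T$ we have $v(t_0)\to u^*$ in $H^\sigma$, and hence $\|e^{i(t-t_0)\Delta}v(t_0)\|_{L^2([t_0,T];X)}\to0$. So for small $\eps_0$ and $t_0$ close to $T$, Proposition \ref{pert} provides a solution $h$ on $[t_0,T]$ which satisfies \eqref{small} and
\[
h(t_0)=u_{\le\kappa}(t_0).
\]
By part (ii) of that proposition and interpolation, for $t_0\le t\le T$,
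\begin{equation}\label{vh}
\|v-h\|_2\lesssim\mu_0^\sigma,\qquad\|v-h\|_{\dot H^\sigma}\lesssim\eps^\sigma,\qquad\|\nabla(v-h)\|_2\lesssim\eps\mu_0^{\sigma-1}.
\end{equation}
By part (iii), \eqref{emb2} and the equation $\partial_th=i\Delta h+iV_hh$,
\begin{equation}\label{hsmooth}
\|h\|_{\dot H^{\sigma+a}}\lesssim_a\kappa^a\ \ (a\ge0),\qquad[h]\lesssim\kappa,\qquad\big\|[h]\big\|_{L^2_t}+\kappa^{-2}\big\|[\partial_th]\big\|_{L^2_t}\lesssim1 .
\end{equation}

\begin{theorem}[Integrable decay]\label{decay}
We have
\[
\int_{t_0}^T\|h(t)\|_{(\nu)}\dd t\lesssim\kappa^\beta,\qquad\int_{t_0}^T\|\partial_th(t)\|_{(\nu)}\dd t\lesssim\kappa^{2+\beta}.
\]
\end{theorem}

To prove this, we view $u$ as a solution of
\[
i\partial_tu+\Delta u+V_vu=-G,\qquad G:=(V_u-V_v)u .
\]
The source $G$ always contains a factor of $w$, and this gives it the following bound.

\begin{lemma}\label{source}
For $t_1\le t<T$ we have $\|G(t)\|_{\dot B^{\sigma-\beta}_{q',1}}\lesssim\mu(t)^{3\beta}$.
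\end{lemma}

\begin{proof}
Let $0<\theta<\sigma-2\beta$. We have $V_u-V_v=\re V[w,u+v]$, and $u$ and $v$ are bounded in $\B$. By \eqref{w} and Lemma \ref{product}(i) with exponent $2$, the product $w\,\overline{(u+v)}$ is $O(\mu^{\sigma-\theta})$ in $\dot B^{\theta+\sigma-d/2}_{2,\infty}$. The convolution gains $d-\gamma$ derivatives, so
\[
\|V_u-V_v\|_{\dot B^a_{2,\infty}}\lesssim\mu^{\sigma-\theta},\qquad a=\theta+\frac d2-2-\sigma .
\]
Here $0<a<d/q$ and $\sigma<d/q$, and $a+\sigma-d/q=\theta+2\beta$. A second application of Lemma \ref{product}(i) gives $\|G_N\|_{q'}\lesssim\mu^{\sigma-\theta}N^{-\theta-2\beta}$, that is,
\[
N^{\sigma-\beta}\|G_N\|_{q'}\lesssim\mu^{3\beta}(\mu N)^{\sigma-3\beta-\theta}.
\]
Take $\theta$ slightly below $\sigma-3\beta$ when $\mu N\le1$, and slightly above it when $\mu N>1$. Summation over $N$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
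Define $S$ by \eqref{S} with $V_1=V_v$ and $V_2=V_h$. These potentials are bounded in $L^1_tZ$ by \eqref{small} and Lemma \ref{product}(iii). We have $G\in L^1([t_1,t_0];L^2)$ and $h(t)=U_2(t,t_0)P_{\le\kappa}u(t_0)$. Duhamel's formula therefore gives
\begin{equation}\label{duh}
h(t)=S(t,t_1)u(t_1)+i\int_{t_1}^{t_0}S(t,\tau)G(\tau)\dd\tau .
\end{equation}
Since $\nu-1=\gamma/2+\beta<s$, we have $u(t_1)\in H^{\nu-1}$. By \eqref{emb2} and \eqref{S1}, the function $m(t)=\|S(t,t_1)u(t_1)\|_{(\nu)}$ satisfies $\|m\|_{L^2([t_0,T])}\lesssim1$.

Suppose that $t-t_0\ge\kappa^{-2}$. For $\tau\le t_0$, \eqref{slow} and $\mu_0\le\kappa^{-1}$ imply
\[
\mu(\tau)^2\lesssim\kappa^{-2}+t_0-\tau\le t-\tau .
\]
By Bernstein's inequality, \eqref{S2} and Lemma \ref{source},
\[
\|S(t,\tau)G(\tau)\|_{(\nu)}\lesssim\|S(t,\tau)G(\tau)\|_{\dot B^{\sigma-\beta}_{q,1}}\lesssim(t-\tau)^{-2-2\beta}\mu(\tau)^{3\beta}\lesssim(t-\tau)^{-2-\beta/2}.
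\]
Thus the integral in \eqref{duh} contributes $O((t-t_0)^{-1-\beta/2})$. For $t-t_0\le\kappa^{-2}$ we use $\|h\|_{(\nu)}\lesssim\kappa^{2+\beta}$, which follows from \eqref{hsmooth}. In both cases
\[
\|h(t)\|_{(\nu)}\lesssim m(t)+(\kappa^{-2}+t-t_0)^{-1-\beta/2}.
\]
Since $\kappa\ge1$ and $T-t_0\le1$, we conclude that
\begin{equation}\label{rho}
\int_{t_0}^T\|h(t)\|_{(\nu)}^\rho\dd t\lesssim_\rho\kappa^{\rho(2+\beta)-2},\qquad\frac2{2+\beta}<\rho\le1 .
\end{equation}
The case $\rho=1$ is the first assertion.

For the second, fix an integer $k$ so large that $\rho=1-2/k>2/(2+\beta)$. By the Gagliardo--Nirenberg inequality and \eqref{hsmooth},
\[
\|\Delta h\|_{(\nu)}\lesssim\|h\|_{(\nu)}^\rho\|\nabla^kh\|_{(\nu)}^{1-\rho}\lesssim\kappa^{2+(1-\rho)(2+\beta)}\|h\|_{(\nu)}^\rho,\qquad\|V_hh\|_{(\nu)}\lesssim\kappa^2\|h\|_{(\nu)} .
\]
By \eqref{rho}, both terms have time integral $O(\kappa^{2+\beta})$.
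\end{proof}

\section{Concentration and vanishing of the energy}

We now prove parts II and III of Theorem \ref{reduction}. Keeping the notation of Section 5, we put
\[
z=u-h=w+(v-h)\qquad\text{on }[t_0,T).
\]
Then $\|z(t)\|_\B\lesssim1$ and $z(t_0)=w_{>\kappa}(t_0)+v_{>\kappa}(t_0)$. In particular $\|z(t_0)\|_2\le2\mu_0^\sigma$ by \eqref{vhi}. By \eqref{hls} and \eqref{interp}, for any function $f$,
\begin{equation}\label{cubic}
\Lambda(z,z;f,z)\lesssim\|f\|_{(\nu)}\|z\|^3_{((\sigma-\beta)/3)}\lesssim\|f\|_{(\nu)}\|z\|_2^{2+\beta/\sigma}.
\end{equation}
It is essential that the last exponent exceeds $2$.

\begin{lemma}[Control of the mass]\label{mass}
If $\eps_0$ is small enough, then
\[
\sup_{t_0\le t<T}\|z(t)\|_2\lesssim\|z(t_0)\|_2\le2\mu_0^\sigma .
\]
\end{lemma}

\begin{proof}
By \eqref{massdiff}, \eqref{cs} and \eqref{cubic},
\[
\Big|\frac{\mathrm d}{\mathrm dt}\|z\|_2^2\Big|\lesssim\Big([h]^2+\|h\|_{(\nu)}\|z\|_2^{\beta/\sigma}\Big)\|z\|_2^2 .
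\]
As long as $\|z\|_2\le K\mu_0^\sigma$, Gronwall's inequality, \eqref{hsmooth} and Theorem \ref{decay} give
\[
\|z(t)\|_2\le\|z(t_0)\|_2\exp\big(C+CK^{\beta/\sigma}\eps^\beta\big),
\]
where we used $\kappa\mu_0=\eps$. Take $K=4e^{C+1}$, and then $\eps_0$ so small that $CK^{\beta/\sigma}\eps_0^\beta\le1$. A continuity argument finishes the proof.
\end{proof}

\begin{lemma}[Almost conservation of the energy]\label{energy}
For $t_0\le t<T$,
\[
|E(z(t))-E(z(t_0))|\lesssim\eps^2\mu_0^{2\sigma-2}.
\]
\end{lemma}

\begin{proof}
Write $\langle f,g\rangle=\re\int f\bar g\dd x$, and set
\[
\ell(t)=\langle-\Delta h-F(h),z\rangle=\langle i\partial_th,z\rangle .
\]
Expanding the energy of $u=h+z$, we find
\begin{equation}\label{expand}
E(u)=E(h)+\ell+E(z)-\mathcal R,
\end{equation}
where $\mathcal R$ collects the terms of $\frac14\PP(h+z)$ that are quadratic or cubic in $z$. By \eqref{cs}, \eqref{cubic}, \eqref{hsmooth} and Lemma \ref{mass},
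\[
|\mathcal R|\lesssim\|h\|_{(\nu)}\mu_0^{2\sigma+\beta}+[h]^2\mu_0^{2\sigma}\lesssim\kappa^{2+\beta}\mu_0^{2\sigma+\beta}+\kappa^2\mu_0^{2\sigma}\lesssim\eps^2\mu_0^{2\sigma-2}.
\]

Since $E(u)$ and $E(h)$ are constant, it remains to bound the variation of $\ell$. The function $h$ is smooth, and $z\in C_tH^2\cap C^1_tL^2$ satisfies $\partial_tz=i(\Delta z+F(u)-F(h))$. The real-linear operator $F'(h)f=V_hf+2\re V[h,f]\,h$ is symmetric for $\langle\cdot,\cdot\rangle$. Hence
\begin{align*}
\ell'&=\langle-\Delta\partial_th-F'(h)\partial_th,z\rangle+\langle\partial_th,\Delta z+F(u)-F(h)\rangle\\
&=\langle\partial_th,F(u)-F(h)-F'(h)z\rangle\\
&=\big\langle\partial_th,\ V_zz+V_zh+2\re V[h,z]\,z\big\rangle .
\end{align*}
We use \eqref{cubic} for the first term and \eqref{cs} for the other two, and obtain
\[
|\ell'|\lesssim\|\partial_th\|_{(\nu)}\mu_0^{2\sigma+\beta}+[h][\partial_th]\mu_0^{2\sigma}.
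\]
By Theorem \ref{decay} and \eqref{hsmooth},
\[
\int_{t_0}^T|\ell'|\dd t\lesssim\kappa^{2+\beta}\mu_0^{2\sigma+\beta}+\kappa^2\mu_0^{2\sigma}\lesssim\eps^2\mu_0^{2\sigma-2}.
\]
The lemma now follows from \eqref{expand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}, part II]
As $t\nearrow T$ we have $z(t)\to(v-h)(T)$ in $L^2$. Applying Proposition \ref{pert}(ii) backward from $T$, and then Lemma \ref{mass}, we get
\[
\|(v-h)(t_0)\|_2\lesssim\|(v-h)(T)\|_2\lesssim\|z(t_0)\|_2 .
\]
Since $w=z-(v-h)$, this and \eqref{vhi} give
\[
\mu_0^\sigma=\|w(t_0)\|_2\lesssim\|z(t_0)\|_2\le\eps^{-1}\mu_0\|\nabla w(t_0)\|_2+\eps\mu_0^\sigma .
\]
Fix $\eps$ small enough to absorb the last term. We obtain $\|\nabla w(t_0)\|_2\ge c\mu_0^{\sigma-1}$, with a fixed $c>0$, for all $t_0$ close to $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}, part III]
Let $f$ and $g$ be $O(\mu_0^\sigma)$ in $L^2$ and $O(1)$ in $\B$. Then \eqref{interp}, and \eqref{hls} with the exponents $1,\frac{2\sigma+1}3,\frac{2\sigma+1}3,\frac{2\sigma+1}3$, show that
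\begin{equation}\label{lip}
|E(f)-E(g)|\lesssim\mu_0^{\sigma-1}\|\nabla(f-g)\|_2 .
\end{equation}
Taking $f=w(t_0)$ and $g=z(t_0)$, and using \eqref{vh}, we obtain
\[
|E(w(t_0))-E(z(t_0))|\lesssim\eps\mu_0^{2\sigma-2}.
\]
Next take $f=z(t)$ and $g=0$, which Lemma \ref{mass} allows. Since $w(t)\to0$ in $H^1$, \eqref{vh} gives
\[
\limsup_{t\nearrow T}|E(z(t))|\lesssim\mu_0^{\sigma-1}\|\nabla(v-h)(T)\|_2\lesssim\eps\mu_0^{2\sigma-2}.
\]
Combining these bounds with Lemma \ref{energy}, we find $|E(w(t_0))|\lesssim\eps\mu(t_0)^{2\sigma-2}$ for all $t_0$ close to $T$, depending on $\eps$. As $\eps$ is arbitrary, III follows.
\end{proof}

\section{No concentration with zero energy}

The following statement, together with Theorem \ref{reduction}, proves Theorem \ref{main}.

\begin{theorem}
Properties {\rm I}, {\rm II} and {\rm III} of Theorem \ref{reduction} cannot hold together.
\end{theorem}

The proof combines the concentration compactness principle of Lions \cite{L} with a virial identity localized by the finite speed of mass transport, as in \cite{HR,DWZ}.

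\begin{proof}
Assume that they hold. Choose $\tau_n\nearrow T$ and put $\mu_n=\mu(\tau_n)$. For $f=u,v,w$ define
\[
f_n(t,x)=\mu_n^{d/2-\sigma}f(\tau_n+\mu_n^2t,\mu_nx).
\]
Then $u_n=v_n+w_n$ is a solution, and $\|w_n(0)\|_2=1$.

By I, $\mu_n^2=o(T-\tau_n)$. So for each $L>0$ these functions are defined on $[0,L]$ for large $n$, and $\mu(\tau_n+\mu_n^2t)/\mu_n\to1$ uniformly on $[0,L]$. By \eqref{w}, II and III, for large $n$ we have on $[0,L]$
\begin{gather}
\|w_n\|_{H^\theta}\lesssim_\theta1\qquad(0\le\theta<\sigma),\label{wn}\\
8\|\nabla w_n\|_2^2-2\gamma\PP(w_n)=8\gamma E(w_n)-(4\gamma-8)\|\nabla w_n\|_2^2\le-c_0 .\label{neg}
\end{gather}
Here $c_0>0$ and the implicit constants do not depend on $L$.

The regular part disappears locally. Indeed, Lemma \ref{negl}(i) and the Sobolev and H\"older inequalities give
\begin{equation}\label{vloc}
\|1_K\nabla v_n\|_2+\|1_Kv_n\|_{(\theta)}\to0\qquad(0\le\theta<\sigma),
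\end{equation}
uniformly for $t\in[0,L]$ and for sets $K$ whose measure is below any fixed bound. With the same uniformity,
\begin{equation}\label{ploc}
\iint_{x\in K}\frac{\big||u_n(x)|^2|u_n(y)|^2-|w_n(x)|^2|w_n(y)|^2\big|}{|x-y|^\gamma}\dd x\dd y\to0 .
\end{equation}
To see this, expand $u_n=w_n+v_n$. Every term that remains contains a factor $v_n$, and the factors evaluated at $x$ are $w_n$ or $1_Kv_n$. Thus Lemma \ref{negl}(ii) applies to each term after rescaling.

Fix a small $\eta>0$. Below, implicit constants are independent of $\eta$ and of the parameters $J$, $R_0$, $R$ that we choose.

\medskip
{\bf Step 1: Points of concentration.} After passing to a subsequence, there are $J\ge0$, $R_0\ge1$ and points $x_n^1,\dots,x_n^J$, with $|x_n^j-x_n^k|\to\infty$ for $j\ne k$, which have the following property. Writing $D_n(\rho)=\bigcup_jB(x_n^j,\rho)$, we have for every $\rho>R_0$
\begin{gather}
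\limsup_{n\to\infty}\int_{D_n(\rho)\setminus D_n(R_0)}|w_n(0)|^2\dd x\le\eta^3,\label{c1}\\
\limsup_{n\to\infty}\ \sup_y\int_{B(y,\rho)\setminus D_n(R_0)}|w_n(0)|^2\dd x\le\eta^3 .\label{c2}
\end{gather}

We select the points one at a time. Suppose that, along a subsequence, there are a fixed $\rho$ and points $y_n$ diverging from all those already selected, such that $\int_{B(y_n,\rho)}|w_n(0)|^2>\eta^3$. Then we pass to that subsequence and select $y_n$. Since the total mass is $1$, the process stops after at most $\eta^{-3}$ steps.

By Rellich's theorem we may assume that $w_n(0,\cdot+x_n^j)$ converges in $L^2_{\rm loc}$ to some $\phi^j\in L^2$. Choosing $R_0$ with $\sum_j\int_{|x|>R_0}|\phi^j|^2\le\eta^3$ gives \eqref{c1}. A sequence $y_n$ violating \eqref{c2} has a subsequence which either diverges from all the $x_n^j$ or stays within a bounded distance of one of them. The first case contradicts the end of the selection, and the second contradicts \eqref{c1}.

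\medskip
{\bf Step 2: Smallness away from these points.} Let
\[
R=\eta^{-3/2}R_0+\sqrt d,\qquad L=\eta R,\qquad\Omega_n=\R^d\setminus D_n(4R).
\]
We claim that for some $c=c(d,\gamma)>0$, all large $n$ and all $t\in[0,L]$,
\begin{equation}\label{out}
\int_{D_n(5R)\setminus D_n(4R)}|\nabla w_n|^2\dd x+\|1_{\Omega_n}w_n\|^2_{(\gamma/4)}\lesssim\eta^c .
\end{equation}

Let $0\le\psi\le1$ be a cutoff with $|\nabla\psi|\lesssim1/R$ which vanishes on $D_n(R)$, and which is supported either in $D_n(7R)$ or in a ball of radius $2R$. By \eqref{wn} and \eqref{vloc}, for large $n$,
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int\psi|u_n|^2\dd x\Big|=2\Big|\im\int\bar u_n\nabla\psi\cdot\nabla u_n\dd x\Big|\lesssim\frac1R .
\]
Integrating in time and using \eqref{vloc}, \eqref{c1} and \eqref{c2}, we get for $t\in[0,L]$
\begin{equation}\label{outmass}
\int_{D_n(6R)\setminus D_n(2R)}|w_n|^2\dd x+\sup_y\int_{B(y,R)\setminus D_n(2R)}|w_n|^2\dd x\lesssim\eta .
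\end{equation}

Fix $\theta$ with $1<\gamma/4<\theta<\sigma$. This is possible because $\gamma/4=(\sigma+1)/2$. Let $\chi$ be a cutoff with uniformly bounded derivatives, equal to $1$ on $D_n(5R)\setminus D_n(4R)$ and supported in $D_n(6R)\setminus D_n(2R)$. Then
\[
\|\nabla(\chi w_n)\|_2\le\|\chi w_n\|_2^{1-1/\theta}\|\chi w_n\|_{H^\theta}^{1/\theta},
\]
which bounds the first term in \eqref{out}. For the second, sum the inequality
\[
\int_Q|w_n|^{2+4/d}\dd x\lesssim\|w_n\|_{L^2(Q)}^{4/d}\|w_n\|^2_{H^1(Q)}
\]
over the cubes $Q$ of the unit lattice that meet $\Omega_n$. By \eqref{outmass} and \eqref{wn}, this gives $\int_{\Omega_n}|w_n|^{2+4/d}\lesssim\eta^{2/d}$. Since $L^{2+4/d}$ corresponds to the index $d/(d+2)<\gamma/4$, interpolation with $\|w_n\|_{(\theta)}\lesssim1$ proves \eqref{out}.

\medskip
{\bf Step 3: The virial identity.} Let $0\le\zeta\le1$ be smooth, equal to $1$ for $|x|\le4$ and to $0$ for $|x|\ge5$. Define
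\[
a(x)=\sum_{j=1}^J|x-x_n^j|^2\,\zeta\Big(\frac{x-x_n^j}R\Big),\qquad I_n(t)=\int a\,|u_n(t)|^2\dd x\ge0 .
\]
For large $n$ the summands have disjoint supports, so $|\nabla^2a|\lesssim1$ and $|\Delta^2a|\lesssim R^{-2}$. The local conservation laws for mass and momentum give $I_n'=2\im\int\bar u_n\nabla a\cdot\nabla u_n\dd x$ and
\begin{align*}
I_n''={}&4\re\sum_{k,l}\int\partial_k\partial_la\ \partial_k\bar u_n\,\partial_lu_n\dd x-\int\Delta^2a\,|u_n|^2\dd x\\
&+\iint\mathcal K(x,y)|u_n(x)|^2|u_n(y)|^2\dd x\dd y,
\end{align*}
where
\[
\mathcal K(x,y)=-\gamma\,\frac{(\nabla a(x)-\nabla a(y))\cdot(x-y)}{|x-y|^{\gamma+2}} .
\]
We have $|\mathcal K|\lesssim|x-y|^{-\gamma}$, and $\mathcal K$ vanishes unless $x$ or $y$ lies in $D_n(5R)$. By \eqref{vloc} and \eqref{ploc}, we may replace $u_n$ by $w_n$ in $I_n$, $I_n'$ and $I_n''$, at the cost of errors which tend to zero uniformly on $[0,L]$.

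On $D_n(4R)$ the Hessian of $a$ is twice the identity. By \eqref{out}, the first two terms of $I_n''$ are therefore at most $8\|\nabla w_n\|_2^2+C(\eta^c+R^{-2})+o(1)$.

If $x$ and $y$ lie in the same ball $B(x_n^j,4R)$, then $\mathcal K=-2\gamma|x-y|^{-\gamma}$. Otherwise one of them lies in $\Omega_n$, or else $|x-y|\ge R$. By \eqref{hls} and \eqref{out}, the last term of $I_n''$ thus equals $-2\gamma\PP(w_n)+O(\eta^c+R^{-\gamma})+o(1)$.

Since $R\ge\eta^{-3/2}$, we conclude from \eqref{neg} that, if $\eta$ is small and $n$ is large,
\[
I_n''(t)\le-\frac{c_0}2,\qquad0\le t\le L .
\]

At time zero, split the support of $a$ into $D_n(R_0)$ and its complement. By \eqref{c1} and \eqref{wn}, for large $n$,
\[
I_n(0)\lesssim R_0^2+\eta^3R^2\lesssim\eta^3R^2,\qquad|I_n'(0)|\lesssim R_0+\eta^{3/2}R\lesssim\eta^{3/2}R .
\]
Integrating twice up to $L=\eta R$, we arrive at
\[
0\le I_n(L)\le\Big(C\eta^{5/2}-\frac{c_0}4\eta^2\Big)R^2 .
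\]
The right-hand side is negative when $\eta$ is small. This contradiction proves the theorem, and with it Theorem \ref{main}.
\end{proof}

\end{document}
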